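# Active and Poisoned Phases of the YK Surface-Reaction Model with Exchange Diffusion: Rigorous Results on 2D Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Yaldram–Khan model with exchange diffusion of CO and N on square and hexagonal lattices, whose phase diagrams were recently obtained by simulation. Let $y$ be the CO adsorption rate, $r$ the NO dissociation rate and $x$ the diffusion rate. We prove three results. First, for every $x$, an active phase requires $2(1-r)/(3-2r)\le y\le 1/2$, and hence $r\ge1/2$. Second, for $r=1$ an active phase exists on both lattices in the fast-diffusion limit. Its lifetime is at least exponential in the linear size, and it extends up to $y=1/2$. Third, for $r=1$ and every $x>0$, including the fast limit, the surface is poisoned on a whole interval $0<y<y_0(x)$. Thus exchange diffusion does not destroy the transition at low $y$, contrary to what was inferred from the simulations.

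## I. INTRODUCTION

Lattice models of catalysis are standard examples of transitions between a reactive state and absorbing, or poisoned, states. Most of what is known about them comes from Monte Carlo simulations and cluster approximations.

The prototype is the Ziff–Gulari–Barshad model of CO oxidation [1]. Proving that it has an active phase is Problem 5 in Durrett's survey [2]. Proofs are available for modified models, with fast stirring of all species and a finite reaction rate [3], or with large polymers and long-range reactions [4].

Yaldram and Khan (YK) introduced the corresponding model of the NO–CO reaction [5]. It shows a reactive window on the hexagonal (triangular) lattice but not on the square one, which Brosilow and Ziff explained by a sublattice argument [6]; see also Ref. [7]. Simulations [8] and pair approximations [9] indicate that N diffusion restores the window.

Fernandes, da Silva and Gomes [10] allowed CO and N to hop and to exchange places. They simulated lattices of side 64 with $0\le x\le1$ and $0.001\le y\le0.4$, and found active states on both lattices for $r\ge0.75$. For $r=1$ they concluded that the continuous transition at low $y$ disappears once $x$ exceeds about 0.05 (square) or 0.03 (hexagonal).

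Here we treat the same model analytically. We confine the active region for all parameters, prove that fast exchange diffusion creates an active phase, and prove that it never removes the poisoned phase at low $y$. To our knowledge, this is the first proof of an active phase in a YK model. Oxygen stays immobile and reactions stay instantaneous, so the reaction–diffusion equations of Ref. [3] are not available.

Section II defines the model, Sec. III contains the results and their proofs, and Sec. IV states what remains open.

## II. THE MODEL AND THE METHOD

The surface is a periodic lattice with unit spacing, $n=L^2$ sites and coordination number $z=4$ or $6$. Each site is vacant ($V$) or holds CO, NO, N or O. Time is continuous, one unit being one Monte Carlo step, and $0<y<1$. The adsorption steps are

$$V\xrightarrow{\;y\;}\mathrm{CO},\qquad V\xrightarrow{\;\mu\;}\mathrm{NO},\qquad V_i+V_j\xrightarrow{(1-y)r/z}\mathrm N_i+\mathrm O_j ,\tag{1}$$

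where $\mu=(1-y)(1-r)$ and $(i,j)$ is any ordered pair of neighbors. Neighbors react at once, with partners chosen at random:

$$\mathrm{NO}+\mathrm N\to \mathrm N_2(g)+\mathrm O+V,\qquad \mathrm N+\mathrm N\to \mathrm N_2(g)+2V,\qquad \mathrm{CO}+\mathrm O\to\mathrm{CO}_2(g)+2V.\tag{2}$$

As in Ref. [10], each CO or N selects each neighbor at rate $x/z$. It changes places with that neighbor if the latter is vacant or holds the other mobile species. A CO–N pair therefore swaps at rate $2x/z$. A *move* is an adsorption or a hop, together with the reactions it triggers.

Let $N_s$ be the number of sites in state $s$, and let $\rho_V(t)=\mathbb E N_V(t)/n$. Starting from the empty surface, we call the model

- *poisoned* if $\int_0^{e^L}\rho_V\,dt$ stays bounded as $L\to\infty$;
- *active* if there are $\rho_*,\kappa>0$ such that $\rho_V(t)\ge\rho_*$ for all $t\le e^{\kappa L}$ and all large $L$.

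The fast-diffusion limit, written $x=\infty$, means $x\to\infty$ at fixed $L$. Such limits are customary for surface reactions [11]. Adsorption attempts occur at Poisson times that do not depend on $x$, and in the limit the finite Markov chain of hops equilibrates between them.

For $r=1$, a *cluster* is a connected component of the sites that do not hold O. Its boundary $\partial\Gamma$ consists of the sites of $\Gamma$ with an O neighbor. Because of the exchange, CO, N and vacancies all move freely inside a cluster. Consequently, at $x=\infty$, CO and O are never present together. When O is present, each cluster contains at most one N, which is uniformly placed.

Our method is to compute the drift of suitable functions of the configuration. We borrow exponential weights from Ref. [12] and the comparison with oriented percolation from Ref. [13]. The letters $c,C$ denote positive constants, independent of $L$ and $t$, that may change from line to line.

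## III. RESULTS AND DISCUSSION

### A. Bounds for every dissociation and diffusion rate

**Theorem 1.** *Let $y_-(r)=2(1-r)/(3-2r)$. For every $0\le x\le\infty$, every $L$ and every initial state,*

$$\int_0^\infty\rho_V\,dt\le\frac{3}{2\mu-y}\quad\text{if } y<y_-(r),\qquad \int_0^\infty\rho_V\,dt\le\frac{2}{2y-1}\quad\text{if } y>\tfrac12 .$$

*In particular, the model is poisoned for all $x$ and $y$ when $r<1/2$.*

*Proof.* The quantity $2N_{\rm NO}+N_{\rm O}-N_{\rm CO}-N_{\rm N}$ lies in $[-n,2n]$. It increases under the N+N reaction. Hops, dissociative adsorption and the other two reactions leave it unchanged. Its drift is therefore at least $(2\mu-y)N_V$, and $2\mu>y$ is equivalent to $y<y_-(r)$.

Similarly, $N_{\rm CO}-N_{\rm O}-N_{\rm NO}\in[-n,n]$ changes only at adsorptions and has drift at least $(2y-1)N_V$. Integrating the two drifts gives the bounds. ∎

The second bound is the usual stoichiometric argument (compare Theorem 1 of Ref. [3]). The first gives $y_-=3/8,\ 2/7,\ 1/6$ for $r=0.7,\ 0.8,\ 0.9$. It is consistent with the nearly $x$-independent lower line seen in Ref. [10]. It gives no information at $r=1$, the case to which we now restrict ourselves.

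### B. Existence of the active phase

Without diffusion, the square lattice with even $L$ is never active, by the argument of Ref. [6]. The difference between the numbers of N atoms on the two sublattices is a martingale bounded by $n/2$, and it jumps by $\pm1$ at each NO adsorption. The mean number of NO adsorptions is thus at most $n^2/4$, which gives $y\int_0^\infty\rho_V\,dt\le n/4+2$. Diffusion changes this.

**Theorem 2.** *Let $r=1$ and $x=\infty$. On both lattices there is $\varepsilon>0$ such that the model is active for every $y\in(\frac12-\varepsilon,\frac12)$.*

Hence the bound $y\le1/2$ is sharp. It also follows that, for each large $L$, the average of $\rho_V$ over $[0,e^{\kappa L}]$ exceeds $\rho_*/2$ for all sufficiently large finite $x$.

We first exclude CO poisoning. We then show that vacancies multiply wherever they are scarce.

**Lemma 1.** *Let $x=\infty$, $y<1/2$ and $Q=N_{\rm O}-N_{\rm CO}$. There is a constant $q$ such that the following hold for large $L$.*

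*(a) With probability tending to 1, $Q$ reaches $q$, at a time $\sigma$, before half of the sites are occupied.*

*(b) After $\sigma$, with conditional probability at least $9/10$, $Q$ stays positive up to time $e^L$.*

*(c) The mean number of adsorptions made while $Q\le0$, up to time $e^L$, is bounded.*

*Proof.* There are at most $zN_{\rm O}+1$ clusters, so at most $(z+1)|Q|+1$ sites are occupied. Each adsorption changes $Q$ by $\pm1$. Since $y<1/2$, there is a small $\gamma>0$ such that the step is $+1$ with probability at least $\frac12+\gamma$ whenever $|Q|\le\gamma n$.

By the gambler's-ruin estimate, a descent by $k$ within this range has probability at most $e^{-ck}$. There are on average at most $ne^L$ adsorptions before time $e^L$. So, except with probability $e^{-cn}$, $Q$ leaves the range at the top and does not return to 0 by that time. Comparison with a biased walk up to this first exit gives (a)–(c). ∎

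Fix a site $o$ and a large number $K$, and take $L$ much larger than $K^3$. Define

$$w(i)=\sum_{i'}\exp\Big(-\sqrt{1+|i'-o|^2/K^2}\Big),$$

where $i'$ runs over the periodic images of $i$. Then $\log w$ is $1/K$-Lipschitz.

Let $\Delta f(i)=z^{-1}\sum_{j\sim i}[f(j)-f(i)]$. In the plane, with $s=\sqrt{1+|\xi|^2}$, one has $\nabla^2e^{-s}\ge(1-s^{-2}-2s^{-1})e^{-s}\ge e^{-s}/2$ for $s\ge5$. On both lattices $\Delta$ equals $\nabla^2/4$ up to third derivatives. Hence, for large $K$,

$$|\Delta w|\le \frac{Cw}{K^2}\ \text{ everywhere},\qquad \Delta w(i)\ge \frac{w(i)}{10K^2}\ \text{ if } |i-o|\ge5K.\tag{3}$$

Suppose that O is present. Call a cluster *live* unless it is a single N atom, and let $U=U_o$ be the sum of $w$ over the sites of live clusters. CO adsorptions raise $U$ and NO adsorptions lower it, in both cases through at most $z+1$ adjoining sites. Let $G$ and $D$ be the sums of rate times jump size over the upward and the downward jumps. In the rest of this subsection, $c$ and $C$ depend only on the lattice.

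**Lemma 2.** *Let $c_0=e^{-8}$ and $M>0$. If $K$ is large and $\frac12-\frac1K\le y\le\frac12$, then $D\le U$ always, and*

$$G-D\ge MU/K\quad\text{whenever } U\le c_0K .$$

*Proof.* We treat each live cluster $\Gamma$ separately. Let $m$ be its size, and let $W=\sum_\Gamma w$ and $P=\sum_{\partial\Gamma}w$. A given site is vacant with probability $\nu$, and a given pair with probability $\nu'$. Without an N atom, $\nu=\nu'=1$. With one, $\nu=1-1/m\ge1/2$ and $\nu'=1-2/m$.

*Losses.* Let $d_j$ be the degree of $j$ in $\Gamma$. An O atom lands on $j$ at rate $(1-y)\nu'd_j/z$. Another site is lost only if it is a leaf attached to $j$ and ends up holding N. The new N does this at rate $(1-y)\nu'/z$. The old N does it at rate $(1-y)(d_j-1)/(zm)\le(1-y)\nu'/z$. A leaf therefore counts as having degree at most $3\le z-1$, and

$$D_\Gamma\le(1-y)\,\nu\,(W-P/z).\tag{4}$$

*Gains.* A CO lands on $v\in\Gamma$ at rate $y\nu$. The N atom, if any, is then uniform on $\Gamma\setminus\{v\}$. Measure the diffusion time in units of $1/x$. The CO follows a path $X_s$ until the time $T$ at which it reaches $\partial\Gamma$, and there it removes an adjacent O. Thus

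$$G_\Gamma\ge y\nu\,(1-1/K)\,H,\qquad H=\sum_{v\in\Gamma}\mathbb E_v\,w(X_T).\tag{5}$$

We claim that for each fixed $B$, uniformly in $\Gamma$ as $K\to\infty$,

$$H-W\ge(cB-C)\,W/K-o(1)\,P.\tag{6}$$

Equations (4)–(6) give $G_\Gamma-D_\Gamma\ge(cB-C)W/K+[1/(4z)-o(1)]P$. The lemma follows by taking $B$ large and summing over clusters. It remains to prove (6).

Put $A=\sum_v\mathbb E_v\int_0^Tw(X_s)\,ds$. If N is present, let $\tau(i,j)$ be the mean of $T$ when CO starts at $i$ and N at $j$. The pair moves with symmetric rates, so its Green function is symmetric. Hence $A=(m-1)^{-1}\sum_{i\ne j}w(i)\tau(i,j)$, and Dynkin's formula gives

$$H-W=\sum_v\mathbb E_v\!\int_0^T\!\Delta w(X_s)\,ds+S,\qquad S=\sum_{\text{bonds }\{i,j\}\subset\Gamma}\frac{[\tau(i,j)-\tau(j,i)]\,[w(j)-w(i)]}{z(m-1)}.\tag{7}$$

The term $S$ comes from the doubled CO–N swap rate. Without N, $S=0$ and $\tau$ depends on $i$ alone.

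For $m\le K^3$ the cluster can be regarded as planar, and we use the Sobolev inequality $\|f\|_2\le C\|\nabla f\|_1$ for finitely supported $f$. It remains true with one site deleted: give that site the value of a neighbor and reroute its bonds around it.

By Cauchy–Schwarz, $\|f\|_2^2\le Cm\|\nabla f\|_2^2$ for $f$ supported in $\Gamma$. Applying this for each position of N shows that the process killed at $T$ has lowest eigenvalue at least $c/m$. It has at most $m^2$ states, so $\mathbb P(T>s)\le me^{-cs/m}$, and

$$\max\tau\le Cm\log(2m).\tag{8}$$

*Small clusters, $m\le K^{5/4}$.* Equations (3), (7) and (8) give $|H-W|\le CWK^{-3/4}\log K$. The Sobolev inequality for $w\mathbf 1_\Gamma$ gives $W\le C\sqrt m\,(P+W/K)$, and hence $W\le CK^{5/8}P$. Both $|H-W|$ and $BW/K$ are therefore $o(1)P$, which proves (6).

*Large clusters, $m>K^{5/4}$.* Such a cluster avoids the disk $|i-o|<5K$. Otherwise it would have $K$ sites within distance $6K$ of $o$, giving $U\ge e^{-7}K>c_0K$. So the second bound in (3) holds on all of $\Gamma$.

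Let $\mathbb E^0$ refer to the simple random walk with generator $\Delta$, and put

$$A'=\sum_v\mathbb E^0_v\int_0^Te^{-s/(m-1)}w(X_s)\,ds .$$

We show that

$$H-W\ge \frac{A'}{20K^2}-\frac{CW}{K}.\tag{9}$$

Without N, this follows at once from (3) and (7).

With N, construct the motion by letting each bond of $\Gamma$ exchange its contents at rate $1/z$. Add an extra clock of rate $1/z$ that swaps CO and N when they are adjacent. Under the bond clocks alone, $X$ is a simple random walk up to $T$. Given these clocks, N is at each time uniform on the other $m-1$ sites. By Jensen's inequality, the conditional probability of no extra swap before time $s$ is at least $e^{-s/(m-1)}$. Therefore $A\ge A'$, and

$$H\ge\sum_v\mathbb E_v^0\big[e^{-T/(m-1)}w(X_T)\big]=W+\sum_v\mathbb E^0_v\int_0^Te^{-s/(m-1)}\Big(\Delta w-\frac{w}{m-1}\Big)(X_s)\,ds .$$

This gives (9) when $m>K^3$.

For $K^{5/4}<m\le K^3$ we estimate $S$ instead. Let $\mathcal G$ be the generator of the pair. Multiply $-\mathcal G\tau=1$ by $w(i)\tau(i,j)$ and sum by parts:

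$$\sum_e q_e\big[\bar w(\nabla\tau)^2+\bar\tau\,\nabla w\,\nabla\tau\big]=(m-1)A .$$

Here $e$ runs over the edges of the pair's state graph, $q_e$ is the rate, and bars denote averages over the two ends. Since $|\nabla w|\le C\bar w/K$, we have $\bar\tau|\nabla w\nabla\tau|\le\frac12\bar w(\nabla\tau)^2+C\bar w\bar\tau^2/K^2$. With (8), this yields

$$\mathcal E:=\sum_eq_e\bar w(\nabla\tau)^2\le CmA\,\big(1+mK^{-2}\log m\big).$$

The swaps are among the edges $e$. By Cauchy–Schwarz,

$$|S|\le\frac{C\sqrt{W\mathcal E}}{Km}\le C\Big(\frac A{K^2}\Big)^{1/2}\Big(\frac Wm+\frac{W\log m}{K^2}\Big)^{1/2}\le\frac{A}{20K^2}+\frac{CW}{K}.$$

Together with (3), (7) and $A\ge A'$, this proves (9).

Finally, we bound $A'$ from below. Let $t=BK$. For large $K$ we have $e^{-t/(m-1)}\ge1/2$, and the walk stays within distance $K$ of $v$ up to time $t$ with probability at least $1/2$. On that event, $w(X_s)/w(v)\in[e^{-1},e]$.

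For any site $i$, the sum $\sum_v\mathbb P^0_v(X\text{ visits }i\text{ by time }t)$ is at most the mean number $\mathcal R(t)$ of distinct sites visited by the planar walk. Discarding the walks that reach $\partial\Gamma$ by time $t$, we obtain

$$A'\ge\frac{t}{2e}\Big(\frac W2-e\,\mathcal R(t)\,P\Big).$$

In two dimensions $\mathcal R(t)=O(t/\log t)$ [14]. Hence $A'/K^2\ge cBW/K-o(1)P$, and (9) implies (6). ∎

*Proof of Theorem 2.* Along the lattice row through $o$, choose centers $o_b$, one of them $o$, with spacings between $K$ and $2K$. Write $U_b=U_{o_b}$. Then $U_{b\pm1}\ge e^{-2}U_b$, and one move changes $\sum_bU_b$ by at most $C$.

Let $\alpha=c_0/20$. Divide the time after $\sigma$ into layers of length $t_*=18K/M$. Within each layer, let the barrier $\ell(s)=2\alpha+M\alpha s/K$ rise from $2\alpha$ to $c_0$, and set $g_b=\ell-U_b/K$. Call the block $(b,k)$ *closed* if $g_b\le0$ at the start of layer $k$ and $g_b\ge\alpha$ at some time in that layer. Otherwise call it *open*. If the last O disappears, we stop all the $g_b$ and close no further blocks.

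*Closed blocks are rare.* For a set $I$ of centers and $\lambda\ge1$, let $F=\exp[\lambda\sum_{b\in I}(g_b)_+^2]$, with each $g_b$ stopped on reaching $\alpha$. A move shifts all the $U_b$ in the same direction and changes $\log F$ by at most $C\lambda/K$. The drift of $F$ is therefore at most $2\lambda F$ times the sum, over the unstopped $b$, of

$$(g_b)_+\frac{M\alpha}{K}-\Big(1-\frac{C\lambda}K\Big)\Big(g_b-\frac CK\Big)_+\frac{G_b}K+\Big(1+\frac{C\lambda}K\Big)\Big(g_b+\frac CK\Big)_+\frac{D_b}K .$$

This expression vanishes for $g_b\le-C/K$. Otherwise $D_b\le U_b\le CK$. If $g_b>0$, then $\alpha K\le U_b\le c_0K$, and Lemma 2 lets us replace $G_b$ by $D_b+M\alpha$. The leading terms then cancel. In every case the expression is at most $C\lambda/K$, provided $K\gg\lambda+M$.

Over one layer, $\mathbb EF$ thus grows by a factor of at most $\exp(C\lambda^2|I|/M)$, which is at most $2^{|I|}$ for large $M$. By Markov's inequality and successive conditioning on the layers, any $k'$ specified blocks are all closed with probability at most $p^{k'}$, where $p=2e^{-\lambda\alpha^2}$. We choose $\lambda$ so that $p$ is small, then $M$, then $K$, and we put $\varepsilon=1/K$.

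*Open paths carry vacancies.* At time $\sigma$ only a bounded number of sites are occupied. So, for all but a vanishing fraction of the sites $o$, every $U_b$ starts above $2\alpha K$.

An open block that starts with $U_b\ge2\alpha K$ keeps $U_b\ge\alpha K$ and ends with $U_b\ge19\alpha K$. Since $19e^{-2}>2$, the centers $b-1$, $b$ and $b+1$ all start the next layer above $2\alpha K$. Therefore, as long as O is present, an upward path of open blocks from layer 0 to $(b,k)$ implies $U_b\ge\alpha K$ throughout layer $k$.

*Open paths exist.* We use the contour argument of Ref. [13]. If there is no such path, then either $(b,k)$ is closed, or the set of blocks with an open path to $(b,k)$ is separated from layer 0 by a dual circuit, of length $l$ say.

Each downward-facing edge of the circuit has a closed block below it. Upward-facing edges are no more numerous than downward-facing ones. Each lateral edge either borders a closed block or adjoins an upward-facing edge. So at least $l/4$ edges border closed blocks, and the circuit specifies at least $l/16$ of these blocks.

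At most $Cl3^l$ circuits of length $l$ surround $(b,k)$. At most $Ck3^l$ wind around the row below it, and these have $l\ge L/(2K)$. For small $p$ and $\kappa$, the total probability is below $1/4$ for all $k\le e^{\kappa L}$.

Now fix $t\le e^{\kappa L}$. Before $\sigma$, Lemma 1(a) leaves half of the sites vacant with high probability. Given $\sigma\le t$, the above and Lemma 1(b) show that $U_o(t)\ge\alpha K$ with probability at least $1/2$, for most $o$. The sum $\sum_oU_o$ is at most $CK^2$ times the number of live sites, and at least half of the live sites are vacant. Hence $\rho_V(t)\ge c/K$. ∎

### C. Persistence of the poisoned phase at low $y$

**Theorem 3.** *Let $r=1$ and $0<x<\infty$. On both lattices there are $y_0>0$ and $C$, depending on $x$, such that for $0<y<y_0$, all large $L$ and every initial state,*

$$\int_0^\infty\rho_V\,dt\le C/y .$$

*For $x=\infty$ the same holds from the empty surface, with upper limit $e^L$.*

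The idea is that at small $y$ almost every CO adsorption is followed by its own NO adsorption, while $\mathrm N_2$ formation forces additional ones. Stoichiometry leaves no room for these.

Take $x<\infty$ first, and $y\le1/4$. Constants may now depend on $x$, but not on $y$. Fix $t$ and write $\langle f\rangle=n^{-1}\int_0^t\mathbb Ef\,ds$. The *flux* of a class of events is their mean number per site up to time $t$.

Let $a=y\langle N_V\rangle$ and $d$ be the fluxes of CO and NO adsorption, and let $J_{\rm CO_2}$ and $J_{\rm N_2}$ be those of the two reactions. Counting particles gives

$$|a-d|\le2,\qquad |a-J_{\rm CO_2}|\le1,\qquad |d-2J_{\rm N_2}|\le1.\tag{10}$$

We must show that $a\le C$.

Consider a class of moves that can be recognized from the configuration within a fixed distance, and let $J$ be its flux. Call a site *$l$-ready* for this class if some sequence of at most $l$ hops and NO adsorptions, all within distance $l$ of the site, contains a move of the class. Then

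$$\langle\text{number of $l$-ready sites}\rangle\le C_l\,(J+1).\tag{11}$$

Indeed, with probability at least $c_l$ the sequence occurs in the next unit of time and nothing else happens nearby. Each move is counted for boundedly many sites, and the flux during $[t,t+1]$ is bounded.

Unless another class is named, readiness refers to moves containing an adsorption or a reaction. For these, $J\le C(a+1)$ by (10).

A *cage* is a cluster consisting of one vacancy, or of one vacancy and one N. We use the following observation.

(∗) *A boundary site of a cluster with at least three sites, or with two vacancies, is 4-ready.*

To see this, take a connected triple of the cluster containing the site, or the pair $VV$ if that is the whole cluster. If it contains CO, move the CO to the boundary, where it reacts. Otherwise it contains two N atoms or two vacancies, and at most one hop makes them adjacent.

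**Lemma 3.** *Let $a_1$ be the flux of CO adsorptions outside cages. For every $\eta>0$, if $y$ is small enough, then $a_1\le1+\eta(a+1)$.*

*Proof.* Let $\Sigma$ be the set of sites that are vacant, hold O, or are adjacent to O. For a vacancy $i$, let $u_i$ be its Euclidean distance to $\Sigma\setminus\{i\}$. Fix a large $R$, take $L\gg R$, and call $i$ *remote* if $u_i\ge R$.

An uncaged vacancy with $u_i<R$ is $l$-ready, with $l$ depending only on $R$. Indeed, a path of length at most $2R$ in its cluster leads to another vacancy or to the boundary. In the first case we bring the two vacancies together, and in the second we use (∗). By (11),

$$\langle\text{number of uncaged vacancies with }u_i<R\rangle\le C_R(a+1).\tag{12}$$

To control the remote vacancies, define

$$\Phi=\sum_{i\text{ vacant}}\min\{1,h(u_i)\},\qquad h(u)=\delta\sqrt{\log u},\qquad\delta=(\log R)^{-1/2}.$$

Note that $h(u+1)-h(u)\le\delta$ for $u\ge1$. The planar Laplacian of $\sqrt{\log u}$ is $-\frac14u^{-2}(\log u)^{-3/2}$, and the lattice correction is $O(u^{-3})$. So $h$ is lattice-superharmonic for $u\ge u_*$, where $u_*\ge2$ is an absolute constant.

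At most six vacancies can share a nearest point of $\Sigma$ at distance less than $R$, since any two of them subtend an angle of at least $60^\circ$ there. We now examine hops, adsorptions and reactions as separate steps.

*Hops.* The terms of remote or caged vacancies cannot increase. Suppose that $u_*\le u_i<R$, and let $j$ be a nearest point. The vacancy $i$ jumps to each neighbor at rate $x/z$, which contributes a nonpositive drift.

The point $j$ can leave $\Sigma$ only if it is a vacancy with no O neighbor. It then jumps at rate $x/z$ to each occupied neighbor. For its vacant neighbors $j'$ we may add the terms $h(|i-j'|)-h(u_i)$, which are nonnegative. The completed sum is nonpositive by superharmonicity.

Uncaged vacancies with $u_i<u_*$ each contribute at most $2x\delta$ to the drift. By (12), with $u_*$ in place of $R$, their total contribution per site is at most $C\delta(a+1)$.

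*Reactions and NO adsorptions.* New vacancies appear in adjacent pairs, for which $h=0$. Only a CO+O reaction can remove points from $\Sigma$. It removes at most $z$ of them, each adjacent to a point that remains. These steps therefore contribute at most $C\delta(a+1)$.

*CO adsorptions.* Adsorption on a remote vacancy lowers $\Phi$ by 1. In a cage it does not raise $\Phi$. Elsewhere it raises $\Phi$ by at most 6.

Since $0\le\Phi\le n$, these estimates and (12) give $a_1\le1+(C\delta+C_Ry)(a+1)$, where $C$ does not depend on $R$. Choose $R$ large and then $y$ small. ∎

*Proof of Theorem 3.* Call a cluster *loaded* if it has at least four sites or at least two vacancies, and let $\Psi$ be the number of loaded clusters. Call a move *extra* if it is one of the following:

1. an NO adsorption that leaves a loaded fragment of its cluster;
2. a hop, with the ensuing reaction, in a three-site cluster N–$V$–N;
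3. a move that forms $\mathrm{CO}_2$ and is not a CO adsorption in a cage.

Let $b_1,b_2,b_3$ be their fluxes, and let $b=b_1+b_2+b_3$. Every CO adsorbed in a cage reacts at once, so $b_3\le a_1+1$ by (10).

*Extra moves are rare.* A CO adsorption in a cage raises $\Psi$ by 1, unless the O it removes borders a loaded cluster. By (∗) and (11), these exceptions have flux at most $Cy(a+1)$. They, and the moves of type 3, each lower $\Psi$ by at most $C$.

Among the remaining moves, only NO adsorptions can lower $\Psi$. They lower it by at most 1, and not at all if they are of type 1. Moves of type 2 raise it by 1. Since $0\le\Psi\le n$,

$$1\ge(a-a_1)-Cy(a+1)-d+b_1+b_2-Cb_3 .$$

With (10) and Lemma 3, this gives

$$b\le C+C(\eta+y)(a+1).\tag{13}$$

*Nitrogen production requires extra moves.* An NO adsorption that forms $\mathrm N_2$ leaves two adjacent vacancies, so it is extra. A hop that forms $\mathrm N_2$ is either of type 2 or creates an adjacent pair of vacancies in a cluster of at least four sites. Let $\Pi$ count such pairs. Each pair is destroyed at a bounded rate, so $J_{\rm N_2}\le b+C\langle\Pi\rangle+C$.

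Each pair counted by $\Pi$ is $l$-ready for extra moves, with $l$ an absolute constant. To see this, take a four-site tree in the cluster that contains the pair. Move the two vacancies to a leaf and its neighbor; any reactions on the way only create more vacancies. Then adsorb NO with the O on the leaf.

The other three sites stay connected. Either this move is extra, or they form a cluster N–$V$–N, in which case one more hop is extra. By (11),

$$J_{\rm N_2}\le C(b+1).\tag{14}$$

By (10), $a\le2J_{\rm N_2}+3$. Equations (13) and (14) thus give $a\le C+C(\eta+y)(a+1)$, with $C$ independent of $\eta$. For small $\eta$ and $y$ we obtain $a\le C$, uniformly in $t$.

*The case $x=\infty$.* Take $t=e^L$. By Lemma 1(c), the moves made in the absence of O have flux $O(1/n)$ and can be absorbed into the constants. When O is present, every cluster with $m\ge3$ sites is loaded, and a loaded cluster adsorbs NO at rate at least $cm$. Hence the CO adsorptions in, or within distance 2 of, loaded clusters have flux at most $Cyd$. This replaces (∗) and Lemma 3, and the balance of $\Psi$ gives (13) with $\eta=0$.

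Outside extra moves, $\mathrm N_2$ forms only when a CO adsorption in a cage creates a cluster with $m\ge4$. Up to a flux $Cyd$, each such event increases the number of these clusters by one. Again up to a flux $Cyd$, that number decreases only through NO adsorptions in them, by at most one each.

A fixed positive fraction of these NO adsorptions is extra. If $m>2z+1$, some fragment has at least three sites. Otherwise, the O lands on a leaf of a spanning tree with probability at least $1/(zm)$. Thus $J_{\rm N_2}\le C(b+yd+1)$, and we conclude as before. ∎

## IV. CONCLUSIONS

For every diffusion rate, the active region of the YK model with exchange diffusion lies within $2(1-r)/(3-2r)\le y\le1/2$. For $r=1$ and fast diffusion, an active phase exists on both lattices and reaches the upper limit. The same system is poisoned at small $y$ and for $y>1/2$, so it has at least two phase boundaries.

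Theorems 1 and 3 together show that a poisoned interval at low $y$ exists for every $r$ and every $x>0$. The conclusion of Ref. [10] that exchange diffusion removes the lower transition at $r=1$ therefore does not hold for the model as defined. We have not evaluated $y_0(x)$, and it may lie below $0.001$, so we make no claim about individual data points of that work.

Our existence proof requires $r=1$ and takes $x\to\infty$ before $L\to\infty$. At fixed $x$, we expect the state near $y=1/2$ to be only metastable against the nucleation of CO droplets. The existence of an active phase at fixed finite $x$ or at $r<1$, and the order of the transitions, remain supported only by simulations and approximations.
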